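# Interference Signals of the Mirror Twin Higgs through the Hypercharge Portal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dilepton signal of a massive twin photon or twin $Z$ has so far been treated as a resonance peak, whose rate scales as the fourth power of the kinetic mixing $\epsilon$. We show that for $\epsilon\lesssim0.16$ the larger signal is the order-$\epsilon^2$ interference with Drell-Yan production. We derive a formula that converts the sensitivity of a peak search into that of a fit to the full line shape, for any detector response and any stationary background uncertainty. The reach in $\epsilon$ then improves with luminosity as $\mathcal L^{-1/4}$ instead of $\mathcal L^{-1/8}$. For masses of 300–1000 GeV we estimate a gain of a factor 1.7–2.9 at the HL-LHC and 2.3–5.2 at a 100 TeV collider. Below about 600 GeV, the Run 2 data are already more sensitive than a peak search at the HL-LHC. The line shape also measures the width, which the twin symmetry predicts. This tests the twin two Higgs doublet model, for which the previously proposed test fails, using the twin photon alone.

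## 1 Introduction

The Mirror Twin Higgs (MTH) [1] stabilizes the weak scale with a copy of the Standard Model (SM) whose particles carry no SM charge. A $\mathbb Z_2$ symmetry equates the gauge and Yukawa couplings of the two sectors. It is softly broken, so the twin Higgs vacuum expectation value (VEV) $v'$ exceeds $v$. Higgs data and naturalness favor $3\lesssim f/v\lesssim6$, where $f^2=v^2+v'^2$ [2].

The two hypercharge fields can mix kinetically [3],

$$\mathcal L\supset\frac{\epsilon}{2}B_{\mu\nu}B'^{\mu\nu}.\tag{1}$$

If the twin photon is massive, $\epsilon$ can be large enough for colliders to produce the twin photon $A'$ and the twin $Z$ boson $Z'$. Chacko, Kilic, Najjari and Verhaaren [4] studied this in a model with a Proca mass for twin hypercharge (THPM) and in a twin two Higgs doublet model (T2HDM). Related constructions appear in [5]. Reference [4] found that LHC dilepton searches require $\epsilon\lesssim0.1$ over most of the parameter space, and projected the reach of future hadron colliders. It also proposed testing the models by measuring the masses and dilepton rates of both vectors. That test works in part of the THPM. It fails in the T2HDM, where the $Z'$ is out of reach wherever the $A'$ is allowed.

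These conclusions rest on a production cross section times a branching ratio, each of order $\epsilon^2$. But the twin vectors have widths of 1.5–3% of their masses however small $\epsilon$ is, because they decay to twin fermions. Their interference with the SM amplitude therefore costs only one factor of $\epsilon^2$.

Interference in dilepton spectra is well known [6], and has been used to constrain kinetic mixing in $e^+e^-$ data [7]. The closest work to ours is by Kahlhoefer, Mück, Schulte and Tunney [8]. They pointed out that a large invisible width makes interference important at the LHC, and found numerically that Run 2 bounds on vector couplings improve by up to a factor of 1.5. Their code was later applied to a kinetically mixed vector [9], and interference for light dark photons is discussed in [10]. Using interference to determine a width is familiar from Higgs physics [11]. Lepton colliders offer complementary probes of invisibly decaying vectors [12], which we do not consider.

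In this paper we obtain three further results.

1. We derive a closed relation between the significances of the peak and of the full line shape, which does not depend on the detector. For the hypercharge portal it is also nearly independent of parton distributions.
2. We use it to extend the hadron collider reach for the MTH well beyond that of the method of [4].
3. We show that a single resonance can test the T2HDM, and that two resonances can test the twin symmetry without a choice of twin Higgs potential.

All numbers are evaluations of closed formulae, normalized to the published ATLAS background fit. They are expected sensitivities. We have not simulated events or fitted data, and we claim no new observed exclusion.

Section 2 gives the masses, widths and line shape of the twin vectors. Section 3 derives the conversion formula and applies it to Run 2. Section 4 treats future colliders and tests of the models, and Sec. 5 concludes. Derivations are collected in the appendices.

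## 2 Twin Vectors in the Dilepton Spectrum

In this section we describe both models by one mixing angle and then find the line shape of a twin vector. We use $s_W^2=0.231$ and $\alpha=1/128$.

Let $\mathcal M^2$ be the twin mass matrix in the basis $(W'^3,B')$ at $\epsilon=0$. We write its light and heavy eigenstates as

$$A'=\sin\theta\,W'^3+\cos\theta\,B',\qquad Z'=\cos\theta\,W'^3-\sin\theta\,B'.\tag{2}$$

Their $B'$ fractions are $w_{A'}=\cos^2\theta$ and $w_{Z'}=\sin^2\theta$. We also define $\bar m=m_Zv'/v$, and the vectors $n=(c_W,-s_W)^T$, $\bar n=(c_W,s_W)^T$ and $e=(0,1)^T$.

### 2.1 The Proca Mass Model

Here $\mathcal M^2=\bar m^2nn^T+m_{B'}^2ee^T$. As $m_{B'}$ grows from zero, $\theta$ increases from $\theta_W$ to $\pi/2$. The first row of the eigenvalue equation gives

$$m_{A'}^2=\bar m^2c_W(c_W-s_W\cot\theta),\qquad m_{Z'}^2=\bar m^2c_W(c_W+s_W\tan\theta).\tag{3}$$

### 2.2 The Two Doublet Model

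As in [4], a second twin doublet has a VEV $f_2$ anti-aligned with the first, and the extra scalars are heavy. The symbols $v'$ and $f$ refer to the first doublet. Then $\mathcal M^2=\bar m^2(nn^T+y\,\bar n\bar n^T)$ with $y=f_2^2/v'^2$, and

$$\tan2\theta=\frac{1-y}{1+y}\tan2\theta_W ,\qquad |\theta|<\theta_W .$$

Contracting the eigenvalue equation with $(s_W,-c_W)$, which is orthogonal to $\bar n$, gives

$$m_{A'}^2=\bar m^2\sin2\theta_W\frac{\sin(\theta_W-\theta)}{\cos(\theta_W+\theta)},\qquad m_{Z'}^2=\bar m^2\sin2\theta_W\frac{\cos(\theta_W-\theta)}{\sin(\theta_W+\theta)}.\tag{4}$$

In each model $m_{A'}/\bar m$ is monotonic in $\theta$, and so determines it.

### 2.3 Widths and Line Shape

In both models the $A'$ lies below the twin top and $W'W'$ thresholds. Its relative width $\gamma=\Gamma/M$ is then fixed by the twin symmetry (Appendix B):

$$\gamma(\theta)=0.0303\sin^2\theta+0.0148\cos^2\theta-0.0008\sin2\theta .\tag{5}$$

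Below the same thresholds the $Z'$ has relative width $\gamma(\theta+\pi/2)$. Higher orders change these values by a few percent of themselves.

For each helicity configuration, the $q\bar q\to\ell^+\ell^-$ amplitude is proportional to $a+bF(s)$. The real coefficients $a$ and $b$ involve only SM charges and $m_Z^2/s$. All twin physics is in $F$, which Appendix A gives to all orders in $\epsilon$. Near a twin vector of mass $M$, relative width $\gamma$ and $B'$ fraction $w$,

$$F=\frac{r}{x+i},\qquad r=\frac{\epsilon^2w}{\gamma},\qquad x=\frac{2u}{\gamma},\qquad u=\ln\frac{m_{\ell\ell}}{M}.\tag{6}$$

If the cuts do not distinguish lepton charges, the four helicity configurations have equal acceptance. Let $\langle\cdot\rangle$ denote the sum over helicities and quark flavors, weighted by parton luminosity times acceptance. The fractional change in the Drell-Yan spectrum is

$$\delta(u)=\kappa\left[r^2P(u)+\eta\,r\,D(u)\right],\qquad P=\frac1{1+x^2},\qquad D=\frac{x}{1+x^2},\tag{7}$$

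where

$$\kappa=\frac{\langle b^2\rangle}{\langle a^2\rangle},\qquad\eta=\frac{2\langle ab\rangle}{\langle b^2\rangle}.$$

The term in $P$ is the peak used in [4]. The term in $D$ is a deficit below the pole and an excess above it.

Parton distributions enter $\kappa$ and $\eta$ only through the ratio $\rho$ of down-type to up-type luminosity. We allow $0\le\rho\le3/2$, the upper end corresponding to a flavor-blind sea. For $M\ge250$ GeV, Appendix B gives

$$1.7<\eta<2.3,\qquad0.33<\kappa<0.42 .\tag{8}$$

For numerical estimates we take $\eta=1.9$ and $\kappa=0.36$, appropriate to $\rho\simeq3/4$.

## 3 Sensitivity of Existing Data

Because $D$ is odd, it adds nothing to the yield in a mass window centered on the pole, and in this sense resolution washes it out [13]. In this section we show that resolution nevertheless degrades the significance of $D$ exactly as much as that of $P$.

In each channel $c$, the fractional difference between data and background is

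$$y_c(u)=p_c\,(K_c*\delta)(u)+\text{noise}.$$

Here $p_c$ is the Drell-Yan fraction of the background. The response $K_c$ is arbitrary, and may include asymmetric radiative tails. We take the noise to be Gaussian and stationary in $u$ near the resonance, with power spectrum $S_{cc'}(k)$. This includes the Poisson term $\delta_{cc'}/\nu_c$, where $\nu_c=dN_c/d\ln m_{\ell\ell}$, and any stationary systematic uncertainty in the background shape. Departures from stationarity are estimated in Appendix C.

Different Fourier modes are independent, so the median local significance [14] is given by

$$\mathcal S^2=\int\frac{dk}{2\pi}\,W(k)\,|\tilde\delta(k)|^2,\qquad W=\sum_{c,c'}(p_c\tilde K_c)^*(S^{-1})_{cc'}\,p_{c'}\tilde K_{c'} .\tag{9}$$

The weight $W$ is non-negative and even. With $\tilde\delta(k)=\int du\,e^{-iku}\delta(u)$, contour integration gives

$$\tilde P=\frac{\pi\gamma}{2}e^{-\gamma|k|/2},\qquad\tilde D=-i\,\mathrm{sgn}(k)\,\tilde P .\tag{10}$$

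This is the classical statement that $P$ and $D$ are a Hilbert pair [15]. It implies $|\tilde\delta|^2=\kappa^2(r^4+\eta^2r^2)\tilde P^2$ at every $k\neq0$. Therefore

$$\boxed{\ \mathcal S^2=\mathcal N\left(r^4+\eta^2r^2\right)\ },\qquad\mathcal N=\frac{\pi\kappa^2\gamma^2}{4}\int_0^\infty dk\,W(k)\,e^{-\gamma k}.\tag{11}$$

A peak search has $\mathcal S^2=\mathcal Nr^4$, with the same $\mathcal N$. If it reaches $r_{\rm peak}$ at some significance, the full line shape reaches $r_{\rm full}$ at that significance, where

$$r_{\rm full}^4+\eta^2r_{\rm full}^2=r_{\rm peak}^4 .\tag{12}$$

The detector, luminosity and background uncertainty have all canceled. In terms of the mixing,

$$\epsilon_{\rm full}\le\sqrt{\frac{w}{\eta\gamma}}\;\epsilon_{\rm peak}^2 ,\tag{13}$$

with near equality for $r_{\rm full}\ll\eta$. For $\gamma=\gamma(\theta_W)=1.77\%$ the coefficient is $5.5\sqrt w$. Equations (12) and (13) can be applied to any expected peak sensitivity. They have four consequences.

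- Interference supplies most of the significance when $r<\eta$. By Eqs. (5) and (8), this holds whenever $\epsilon\sqrt w\lesssim0.16$.
- The shapes $P$ and $D$ are orthogonal for every $W$. Peak limits evaluated at the true mass, such as those of [4], therefore remain valid, although they are not optimal.
- At their respective limits the two signals have identical power spectra. The stronger limit needs no better control of the background than the weaker one.
- If a peak search reports its signed local significance $\hat{\mathcal S}_P(u)$ as a function of trial mass, the significance of the interference term follows without a new fit: $\hat{\mathcal S}_D(u)=\frac1\pi\,{\rm PV}\!\int du'\,\hat{\mathcal S}_P(u')/(u'-u)$.

To obtain absolute numbers we use only the ATLAS dielectron channel, with $\nu$ from the published 139 fb$^{-1}$ background fit [16] (Appendix C). We assume a Drell-Yan fraction $p=0.6$ and a Gaussian relative mass resolution $\sigma=1.2\%$. We leave the background completely free for $|k|<k_0=10$, which corresponds to fitting a free quadratic over $|u|<0.25$. Then

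$$\mathcal N=\frac\pi4\kappa^2p^2\nu\gamma R,\qquad R=\gamma\int_{k_0}^\infty dk\,e^{-\gamma k-\sigma^2k^2}=\sqrt\pi\,\xi e^{\xi^2}{\rm erfc}(\xi+\sigma k_0),\tag{14}$$

with $\xi=\gamma/2\sigma$. For $\gamma=1.77\%$ we find $R=0.507$ and $\mathcal N=3.29\times10^{-4}\nu$. Setting $\mathcal S=1.96$ gives Table 1.

| $M$ [GeV] | $\nu$ (Run 2) | Run 2, $\lambda=1$ | HL-LHC, $\lambda=21.6$ | $\lambda=200$ | $\lambda=2000$ |
|---|---|---|---|---|---|
| 300 | $2.36\times10^5$ | 9.1 → **4.5** | 6.2 → **2.1** | 4.7 → **1.2** | 3.5 → **0.68** |
| 450 | $6.48\times10^4$ | 10.7 → **6.3** | 7.3 → **2.9** | 5.5 → **1.7** | 4.2 → **0.94** |
| 600 | $2.36\times10^4$ | 12.2 → **8.0** | 8.3 → **3.8** | 6.3 → **2.2** | 4.7 → **1.2** |
| 800 | $7.98\times10^3$ | 14.0 → **10.4** | 9.5 → **4.9** | 7.2 → **2.8** | 5.4 → **1.6** |
| 1000 | $3.27\times10^3$ | 15.6 → **12.6** | 10.6 → **6.1** | 8.0 → **3.5** | 6.0 → **2.0** |

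**Table 1.** Expected 95% CL limits on $100\,\epsilon\sqrt w$ from the peak alone and, in bold, from the full line shape, for $\gamma=1.77\%$. The factor $\lambda$ multiplies the Run 2 value of $\mathcal N$.

The bold entries depend weakly on the inputs. Each of the changes $\sigma\to2\%$, $k_0\to20$, $p\to0.5$ and $\rho\to3/2$ weakens them by about 10% or less. Raising $\gamma$ to 3% weakens them by about 12%. We have made three checks against published results.

- For a Lorentzian peak containing $N_s$ events, Eq. (9) gives $\mathcal S^2=N_s^2R/(\pi\gamma\nu)$. At 250 GeV, $\nu=4.0\times10^5$ and the efficiency is 0.64 [16]. This yields expected fiducial limits of 3.1 fb for zero width and 12 fb for a 10% width. ATLAS observes 3.6 fb and 13.1 fb in the combined dilepton channel [16].
- The Run 2 peak entries reproduce the bound $\epsilon\lesssim0.1$ of [4].
- Reference [8] finds a gain of 1.5 for flavor-universal vector couplings at $M\simeq500$ GeV and $\gamma=6\%$. For such couplings $b$ is a constant, and $\kappa\eta^2=0.47$. With $\nu=4.5\times10^4$, Eq. (14) gives $\kappa r_{\rm peak}^2=0.102$ and Eq. (12) gives $\kappa r_{\rm full}^2=0.021$. The gain in the coupling is $(0.102/0.021)^{1/4}=1.5$.

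The hypercharge portal is more favorable than the last example, with $\kappa\eta^2\simeq1.3$. Its interference has the same sign for up and down quarks, whereas for universal vector couplings the two partly cancel.

To match the full line shape, a peak search needs $1+\eta^2/r_{\rm full}^2$ times as much data. For Run 2 this factor is about 260, 74 and 28 at 300, 450 and 600 GeV. In each case it exceeds the factor 21.6 that the HL-LHC will supply.

The newly accessible region is not excluded by electroweak precision data. At the 300 GeV limit, for example, the shift $T=\epsilon^2ws_W^2m_Z^2/[\alpha(M^2-m_Z^2)]$ is 0.006, compared with the bound $T\lesssim0.14$ used in [4].

## 4 Discovery Prospects

We now turn to future colliders. The value $\lambda=21.6$ represents one HL-LHC experiment with 3 ab$^{-1}$, neglecting the increase in beam energy. At 100 TeV the Drell-Yan rate at these masses is roughly ten times larger. We take $\lambda=200$ and $2000$ as benchmarks for 3 and 30 ab$^{-1}$, assuming that top backgrounds are vetoed well enough to keep $p$ unchanged.

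By Eq. (11), $\epsilon_{\rm full}\propto\lambda^{-1/4}$ while $\epsilon_{\rm peak}\propto\lambda^{-1/8}$, so the gain grows with the data set. In Table 1 it is 1.7–2.9 at the HL-LHC, 2.3–3.9 for $\lambda=200$, and 3.0–5.2 for $\lambda=2000$. Up to 800 GeV, the HL-LHC line shape is more sensitive than a peak search with $\lambda=2000$.

In the T2HDM the reach is nearly uniform. There $w_{A'}\ge c_W^2$, and Eq. (4) gives $m_{A'}\le455$ GeV for $f/v\le6$. The HL-LHC therefore reaches $\epsilon\simeq0.034$ or better at every such point with $m_{A'}\ge300$ GeV.

In the THPM, the two-resonance test of [4] extends to smaller mixing. Take $f/v=5$ and $m_{A'}=300$ GeV. Equations (3) and (5) give $\theta=53^\circ$, $m_{Z'}=515$ GeV, $\gamma_{A'}=2.39\%$ and $\gamma_{Z'}=2.12\%$. The Run 2 values of $\mathcal N$ are 112 and 16.8. A $5\sigma$ observation of both states at the HL-LHC requires $\epsilon>0.14$ from the peaks, but only $\epsilon>0.07$ from the line shapes.

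A line shape also determines the width. With the mass and complex residue left free, Appendix C gives the statistical error

$$\sigma_\gamma=\frac{2}{\mathcal S\,\Delta k}\simeq\frac{0.08}{\mathcal S},\qquad(\Delta k)^2=\frac{\partial^2}{\partial\gamma^2}\ln\frac R\gamma .\tag{15}$$

One resonance thus supplies three observables, $M$, $\gamma$ and $\epsilon^2w$. For all parameter values, Eq. (5) predicts

$$1.47\%\le\gamma_{A'}\le1.90\%\quad(\text{T2HDM}),\qquad1.77\%\le\gamma_{A'}\le3.03\%\quad(\text{THPM}).\tag{16}$$

Suppose, as in [4], that Higgs couplings have determined $v/f$. Then $m_{A'}$ fixes $\theta$, and Eq. (5) predicts a single value of the width. There are four measurements for three parameters, and the $Z'$ is not needed.

Consider the T2HDM with $f/v=5$, $m_{A'}=300$ GeV and $\epsilon=0.04$. Equation (4) gives $\theta=1.1^\circ$, so $w_{Z'}=3\times10^{-4}$ and the $Z'$ is essentially decoupled. This is the worst case for the two-resonance test. Here $\gamma=1.47\%$, $r=0.109$, $\Delta k=26$, and $\mathcal N=60.4\,\lambda$. The results are in Table 2.

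| | Run 2 | HL-LHC | $\lambda=200$ | $\lambda=2000$ |
|---|---|---|---|---|
| $\mathcal S$, peak only | 0.09 | 0.43 | 1.3 | 4.1 |
| $\mathcal S$, full line shape | 1.6 | 7.5 | 23 | 72 |
| Expected measurement of $\gamma$ [%] | – | $1.5\pm1.0$ | $1.47\pm0.34$ | $1.47\pm0.11$ |

**Table 2.** Significance and width determination for the T2HDM benchmark.

A peak search would not discover this point even with $\lambda=2000$. The line shape discovers it at the HL-LHC. A 100 TeV collider then checks the predicted width to between 23% and 7%, and at the higher luminosity clearly separates it from the THPM value of 2.39% for the same $m_{A'}$ and $f/v$. The best precision requires the mass resolution to be known to about 3% of itself.

If both resonances are seen, no model for $\mathcal M^2$ is needed. A general $2\times2$ mass matrix and $\epsilon$ make four parameters, so two masses and two rates test nothing. The widths add two constraints. The ratio of the measured values of $\epsilon^2w$ is $\tan^2\theta$, and Eq. (5) then predicts both widths up to the sign of $\theta$. In particular,

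$$\frac{\Gamma_{A'}}{m_{A'}}+\frac{\Gamma_{Z'}}{m_{Z'}}=4.5\%,\tag{17}$$

provided the light twin fermions are the only open channels. This sum rule depends only on the twin gauge couplings and fermion content, and so tests the $\mathbb Z_2$ symmetry itself.

## 5 Conclusions

The twin symmetry gives the twin vectors percent-level widths, and as a result their leading dilepton signal is of order $\epsilon^2$. Equation (12) converts the sensitivity of a peak search into that of the full line shape, independently of detector response and stationary background uncertainties.

For masses of 300–1000 GeV, we estimate that this improves the reach in $\epsilon$ by a factor of 1.7–2.9 at the HL-LHC and 2.3–5.2 at 100 TeV. The same line shape measures the width. This makes the T2HDM testable from the $A'$ alone, and provides a sum rule that does not depend on the twin mass matrix.

The immediate next step is a fit of Eq. (7) to the existing Run 2 spectra. Below about 600 GeV it should be more sensitive than a peak search with the entire HL-LHC data set.

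## A The Amplitude to All Orders in the Mixing

For massless external fermions only transverse propagators contribute. In the basis $(W^3,B;W'^3,B')$ the inverse propagator is

$$\begin{pmatrix}s-m_Z^2nn^T&-\epsilon s\,ee^T\\-\epsilon s\,ee^T&s-\mathcal M^2+is\hat\gamma\end{pmatrix},$$

where $\hat\gamma$ is the twin width matrix of Appendix B. Define

$$G_0=(s-m_Z^2nn^T)^{-1},\qquad\Delta=e^T(s-\mathcal M^2+is\hat\gamma)^{-1}e .$$

The visible block of the propagator is

$$\left(G_0^{-1}-\epsilon^2s^2\Delta\,ee^T\right)^{-1}=G_0+\frac{\epsilon^2s^2\Delta\;G_0ee^TG_0}{1-\epsilon^2s^2\Delta\;e^TG_0e}.\tag{18}$$

A chiral fermion couples through $j=(gT^3,g'Y)^T$. Let $z=T^3-Qs_W^2$ and $\zeta=m_Z^2/(s-m_Z^2)$. Splitting $G_0$ into its photon and $Z$ parts gives

$$s\,j^TG_0e=g'(Y-\zeta z),\qquad s\,e^TG_0e=1+s_W^2\zeta .$$

Contracting Eq. (18) with $j_q$ and $j_\ell$ then yields $(g'^2/s)(a+bF)$, with

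$$a=c_W^2Q_qQ_\ell+\frac{1+\zeta}{s_W^2}z_qz_\ell,\qquad b=(Y_q-\zeta z_q)(Y_\ell-\zeta z_\ell),\tag{19}$$

$$F=\frac{\epsilon^2s\Delta}{1-\epsilon^2(1+s_W^2\zeta)\,s\Delta}.\tag{20}$$

In the basis of Eq. (2), let $\Pi_i=s-m_i^2+is\gamma_i$, and let $\gamma_{12}$ be the off-diagonal element of $\hat\gamma$. Then

$$\Delta=\frac{\cos^2\theta\,\Pi_{Z'}+\sin^2\theta\,\Pi_{A'}+is\gamma_{12}\sin2\theta}{\Pi_{A'}\Pi_{Z'}+s^2\gamma_{12}^2}.\tag{21}$$

The trace and determinant of $\mathcal M^2$ show that $(m_{Z'}^2-m_{A'}^2)/(m_{Z'}^2+m_{A'}^2)\ge s_W$ in both models, so the poles are always well separated. Near one of them $s\Delta\simeq w/(1-e^{-2u}+i\gamma)$, which gives Eq. (6). The corrections are as follows.

- The denominator of Eq. (20) multiplies $M^2$ by $1+\epsilon^2w(1+s_W^2\zeta)$, which is absorbed into the physical mass. The residue and width, including decays to SM states, change at relative order $\epsilon^2$.
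- The distant pole, the expansion of $e^{-2u}$, the variation of $a$ and $b$ with $s$, and the absorptive parts of the SM amplitude give smooth terms and percent-level changes in the complex residue. The smooth terms are absorbed by the background fit.
- Since $|\gamma_{12}|\le0.0078$ and $M^2/(m_{Z'}^2-m_{A'}^2)\le(1+s_W)/2s_W$, Eq. (21) gives the residue a phase $|\varphi|\lesssim0.024\sqrt{(1-w)/w}$.

A phase $\varphi$ adds $2\eta r^3\sin\varphi$ inside the bracket of Eq. (11). This is a relative change of at most $|\sin\varphi|$.

## B Widths and Helicity Sums

A Weyl fermion with coupling $g_i$ contributes $g_i^2/24\pi$ to $\Gamma/M$, so $\hat\gamma=\sum jj^T/24\pi$. The sums of $\big((T^3)^2,\,Y^2,\,T^3Y\big)$ are $(3/2,\,9/2,\,0)$ for the twin leptons and $(15/4,\,49/12,\,-1/4)$ for the five light twin quarks. Multiplying the quark terms by $1+\alpha_s/\pi\simeq1.033$ gives

$$\hat\gamma=\begin{pmatrix}0.03029&-0.00080\\-0.00080&0.01476\end{pmatrix}.\tag{22}$$

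Its expectation value in the state $(\sin\theta,\cos\theta)$ is Eq. (5), and its trace is Eq. (17). In the T2HDM, $\gamma_{A'}$ ranges from the smaller eigenvalue, 0.0147, to $\gamma(-\theta_W)=0.0190$. In the THPM it increases from $\gamma(\theta_W)$ to $\gamma(\pi/2)$. This gives Eq. (16).

Summing Eq. (19) over the four helicity configurations gives the following values.

| $M$ [GeV] | $\sum_ua^2$ | $\sum_uab$ | $\sum_ub^2$ | $\sum_da^2$ | $\sum_dab$ | $\sum_db^2$ |
|---|---|---|---|---|---|---|
| 250 | 1.538 | 0.655 | 0.628 | 0.876 | 0.116 | 0.222 |
| 300 | 1.497 | 0.655 | 0.614 | 0.824 | 0.110 | 0.204 |
| 450 | 1.453 | 0.657 | 0.599 | 0.767 | 0.106 | 0.186 |
| $\infty$ | 1.422 | 0.660 | 0.590 | 0.728 | 0.104 | 0.174 |

We have $\langle\cdot\rangle\propto\sum_u+\rho\sum_d$, so $\kappa$ and $\eta$ take their extreme values at the ends of the range of $\rho$. This gives Eq. (8). QCD corrections preserve quark chirality and, apart from small singlet terms, only change the effective luminosities.

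The stability of $\eta$ has a simple origin. At high energy $b=Y_qY_\ell$ and $a=b+\cot^2\theta_W\,T^3_qT^3_\ell$. Since $T^3Y$ sums to zero over a doublet, $\eta=2$ exactly when $\rho=1$.

## C Background Model and Parameter Errors

**Event rate.** With $t=m_{\ell\ell}/13$ TeV, the ATLAS dielectron fit [16] is

$$\frac{dN}{dm_{\ell\ell}}\propto\frac{(1-t)^{1.5}}{(m_{\ell\ell}-m_Z)^2+\Gamma_Z^2/4}\,\exp\sum_{i=0}^3p_i(\ln t)^{i+1},$$

where $p_i=(-12.38,-4.295,-0.9191,-0.0845)$. It is normalized to 178,000 events above 225 GeV. At steps of 0.25 in $\ln m_{\ell\ell}$ from that mass, $\nu$ takes the relative values $1$, $0.492$, $0.228$, $0.0997$, $0.0411$, $0.0160$ and $0.0059$. The integral, including the tail, is 0.333. Hence $\nu(225\text{ GeV})=5.35\times10^5$, which fixes the values in Table 1.

**Finite window.** Suppose the background is multiplied by a free polynomial of degree $d$ on $|u|<U$. For Gaussian resolution, $P$ and $D$ remain orthogonal by parity. Each loses the squared norm of its projection on the Legendre polynomials $L_j(u/U)$ with $j\le d$.

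To leading order in $\gamma/U$ and $\sigma/U$ we may replace $P$ by $\pi\gamma/2$ times a delta function, and $D$ by $\gamma/2u$. In units of $\gamma^2/4U$ the losses are:

- For $P$: $\frac{\pi^2}{2}(2j+1)L_j(0)^2=4.9,\ 6.2,\ 6.2$ for $j=0,2,4$.
- For $D$: $2$ from the tails outside the window, plus $\frac12(2j+1)\big[\int_{-1}^1L_j(y)\,dy/y\big]^2=6,\ 6.2$ for $j=1,3$.

A cutoff $k_0$ removes $\pi Uk_0$ in the same units. The effective values of $Uk_0$ for $(D,P)$ are therefore $(2.5,3.5)$, $(4.5,3.5)$ and $(4.5,5.5)$ for $d=2,3,4$. Neither shape is systematically favored. For $U=0.25$ the difference changes $R$ by about 12%, and $\epsilon_{\rm full}$ by about 3%.

**Falling spectrum.** Locally $\nu\propto e^{-\beta u}$ with $\beta\simeq3$–$4$. In the smearing this replaces $K(u)$ by a multiple of $K(u)e^{\beta u}$, which Eq. (9) already allows. The variation of the noise across the resonance changes $\mathcal S^2$ at relative order $\beta\gamma\simeq0.06$, and so changes $\epsilon_{\rm full}$ at the 2% level.

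**Width.** For $k>0$ the signal has the form $\tilde\delta=Ce^{-\gamma k/2-iku_0}$, with $C$ complex and $u_0$ the pole position. Let a bar denote the average over $k>0$ with weight $We^{-\gamma k}$. A small change of parameters gives

$$\Delta\chi^2=\mathcal S^2\left[\,\overline{\left(d\ln|C|-\tfrac12k\,d\gamma\right)^2}+\overline{\left(d\arg C-k\,du_0\right)^2}\,\right].$$

Minimizing over $C$ and $u_0$ leaves $\Delta\chi^2=\mathcal S^2(d\gamma)^2\,{\rm Var}(k)/4$, which is Eq. (15).

An error $d\sigma$ in the resolution changes $\ln|\tilde K|$ by $-\sigma k^2d\sigma$. It therefore biases the width by $2\sigma\,d\sigma\,{\rm Cov}(k,k^2)/{\rm Var}(k)$. For the benchmark of Table 2 this is $0.033\,d\sigma/\sigma$, which matches the smallest statistical error when $d\sigma/\sigma\simeq3\%$.
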